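\documentclass{amsart}
\usepackage{amssymb,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\HH}{\mathbf{H}^3}
\newcommand{\length}{\operatorname{length}}

\title{Ruled wrappings from graphs of least energy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a simple proof of Soma's existence theorem for $\mathrm{CAT}(-1)$--ruled wrappings in hyperbolic $3$--manifolds. The surface is spanned on a graph of least energy, and its cone angles are estimated by moving the graph inside the surface. No comparison geometry is needed, and the wrapping consists of nondegenerate totally geodesic triangles.
\end{abstract}

\maketitle

Marden's Tameness Conjecture was settled by Agol \cite{ag} and by Calegari and Gabai \cite{cg}. The latter proof uses minimal surface theory to pull a surface tight in the complement of a geodesic link. Soma \cite{so} replaced the minimal surfaces by ruled ones. He shows that the completed universal cover of the link complement is a $\mathrm{CAT}(-1)$--space, realizes a pants decomposition by axes of isometries of this space, and spans ruled triangles. The cone angles are then estimated in the branched sphere of directions at a singular point. For later accounts and variants, see Bowditch \cite{bo}, Gabai \cite{ga} and Namazi \cite{na}.

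The purpose of this note is to show that none of these steps is needed. We prove Soma's theorem in the following slightly stronger form.

\begin{theorem}\label{main}
Let $\Delta$ be a union of finitely many disjoint simple closed geodesics in a complete orientable hyperbolic $3$--manifold $N$ with no parabolic cusps. Let $\Sigma$ be a closed orientable surface of genus at least $2$, and suppose that $f\colon\Sigma\to N\setminus\Delta$ is $2$--incompressible rel.\ $\Delta$. Then there is a homotopy $F\colon\Sigma\times[0,1]\to N$ with these properties.
\begin{enumerate}[\rm (i)]
\item $F(\,\cdot\,,0)=f$.
\item $F(\Sigma\times[0,1))$ is disjoint from $\Delta$.
\item For some triangulation of $\Sigma$, the map $g=F(\,\cdot\,,1)$ takes each triangle to a nondegenerate totally geodesic triangle, and the angles at each vertex add up to at least $2\pi$.
\end{enumerate}
\end{theorem}

Here \emph{$2$--incompressible} means that $f$ is $\pi_1$--injective as a map to $N\setminus\Delta$, and that it takes no noncontractible simple loop to a loop freely homotopic in $N\setminus\Delta$ to a multiple of a meridian. A \emph{triangulation} is a finite cell decomposition with triangular $2$--cells; it need not be simplicial. A geodesic triangle is ruled from any of its vertices, and the metric induced by $g$ is hyperbolic away from the vertices. So $g$ is a $\mathrm{CAT}(-1)$--piecewise ruled map in the sense of \cite[Definition 1.4]{so}, and Theorem \ref{main} contains \cite[Theorem 0.1]{so}. We do not revisit the version for covering spaces in \cite{so} or its application to tameness.

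The proof runs as follows. We minimize the sum of the $k$th powers of the edge lengths of a fine triangulation. For large $k$ all edges stay short, so each face sees at most one strand of $\Delta$ and can be filled by a cone. Every vertex of the resulting surface lies on the minimizing graph. At a vertex of cone angle less than $2\pi$, the energy could be lowered by sliding the graph \emph{within the surface}. This last step ignores the ambient space, which is why no curvature bound for that space is required.

The completed cover is taken from \cite{so}, but we use only its cylindrical coordinates. Polyhedral forms of wrapping already appear in \cite{bo,ga}. Minimizing a discrete energy on a $1$--skeleton is also a known device; see Colin de Verdi\`ere \cite{cv} and Hass and Scott \cite{hs}. Petrunin and Stadler \cite{ps} obtain angle sums of at least $2\pi$ for minimizing graphs in $\mathrm{CAT}(0)$--spaces, by Reshetnyak's majorization theorem. Our substitute, Lemma \ref{angle}, is the analogue for graphs of the classical fact that shortest paths avoid cone points of positive curvature. None of these results is used below.

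\section{The completed universal cover}\label{S1}

Set $\Gamma=\pi_1(N)$, and let $L\subset\HH$ be the preimage of $\Delta$. Choose $\varepsilon>0$ so that the open $3\varepsilon$--neighborhoods $B_l$ of the lines $l$ of $L$ are mutually disjoint. Let $U$ be the universal cover of $N\setminus\Delta$, with deck group $G$. The covering $U\to\HH\setminus L$, written $x\mapsto\bar x$, is equivariant with respect to $G\to\Gamma$.

A loop in $\HH\setminus L$ with a closed lift to $U$ has linking number zero with each $l$. Hence each component of the preimage of $B_l\setminus l$ in $U$ is a universal cover of $B_l\setminus l$. It has cylindrical coordinates $(z,r,\theta)\in\mathbf R\times(0,3\varepsilon)\times\mathbf R$, where $r$ is the distance to $l$. We add to each such component a copy $\{r=0\}$ of $l$. The coordinate $\theta$ is undefined there, and convergence to an added point means convergence of $z$ and $r$. The enlarged components are called \emph{tubes}, and the added points \emph{singular}. Let $X$ be the resulting space. The action of $G$ extends to $X$, and the projection extends to a map $X\to\HH$ with discrete fibers.

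The length of a path in $X$ is that of its projection, and $d(a,b)$ is the infimum of the lengths of paths from $a$ to $b$. Thus $d(a,b)\geq|\bar a\bar b|$, where $|xy|$ denotes distance in $\HH$. A \emph{segment} in $X$ is a path projecting to a geodesic segment, possibly a constant one. We will use two properties of tubes.
\begin{enumerate}[\rm (A)]
\item A singular point $p$ is joined to each point $y$ of its tube by a unique segment $[p,y]$, which depends continuously on $y$.
\item A nontrivial element of $G$ fixing a point of $X$ is represented by a multiple of a meridian.
\end{enumerate}
For (A), lift $[\bar p,\bar y]$ keeping $\theta$ constant. In (B), the fixed point is singular and the element has trivial image in $\Gamma$. So it acts as a deck transformation of a punctured tube over $B_l\setminus l$.

\begin{lemma}\label{path}
If $d(a,b)<\varepsilon$, then $a$ and $b$ are joined by a path of length $d(a,b)$ which is either a segment in $U$ or a union $[a,p]\cup[p,b]$ with $p$ singular. For given $\bar a$ and $\bar b$, such a distance $d(a,b)$ has at most two possible values.
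\end{lemma}

\begin{proof}
Consider the paths $\sigma$ from $a$ to $b$ of length less than $\varepsilon$. Suppose that, for one of them, none of the geodesic segments $[\bar a,\bar\sigma(t)]$ meets $L$. These segments give a homotopy in $\HH\setminus L$ from $\bar\sigma$ to $[\bar a,\bar b]$. So the latter lifts to a segment in $U$ from $a$ to $b$, and $d(a,b)=|\bar a\bar b|$.

Otherwise, for each $\sigma$, some $[\bar a,\bar\sigma(t)]$ contains a point $x$ of $L$. This point is on the unique line $l$ within distance $\varepsilon$ of $\bar a$, and $\sigma$ lies in a tube over $B_l$. Moreover,
\[
\length\sigma\ \geq\ |\bar a\,\bar\sigma(t)|+|\bar\sigma(t)\,\bar b|\ \geq\ |\bar a x|+|x\bar b|.
\]
By (A), the minimum of the right side over $x\in l$ is the length of a path $[a,p]\cup[p,b]$. It is therefore equal to $d(a,b)$.
\end{proof}

Fix a lift $\tilde f\colon\tilde\Sigma\to U$ of $f$ to universal covers, and let $\rho\colon\pi_1(\Sigma)\to G$ be the associated injection. Equivariance of maps to $X$ always refers to $\rho$. The next lemma lets us forget the homotopy $F$ until the end.

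\begin{lemma}\label{push}
If $g\colon\Sigma\to N$ is covered by a continuous equivariant map $\psi\colon\tilde\Sigma\to X$, then $g=F(\,\cdot\,,1)$ for a homotopy $F$ satisfying {\rm (i)} and {\rm (ii)}.
\end{lemma}

\begin{proof}
On the preimage $O\subset\tilde\Sigma$ of the tubes, write $\psi=(z,r,\theta)$, with $\theta$ defined only where $r>0$. Elements of $G$ change the coordinate $\theta$ by affine maps. Hence a partition of unity on $O/\pi_1(\Sigma)$ gives a continuous function $\theta_0$ on all of $O$ which transforms as $\theta$ does. Take a continuous function $\beta$ equal to $0$ on $[0,\frac12]$ and to $1$ on $[1,\infty)$. For $0<s\leq\varepsilon$, set
\[
\psi_s=\bigl(z,\ \max\{r,s\},\ \theta_0+\beta(r/s)(\theta-\theta_0)\bigr)
\]
on $O$, and $\psi_s=\psi$ elsewhere. This is a continuous family of equivariant maps to $U$. It covers a family $g_s\colon\Sigma\to N\setminus\Delta$, with $g_s$ uniformly within $2s$ of $g$.

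It remains to join $f$ to $g_\varepsilon$ in $N\setminus\Delta$. An embedded sphere in $\HH\setminus L$ bounds a ball in $\HH$ by Alexander's theorem \cite{al}, and the ball misses $L$ because lines are unbounded. The Sphere Theorem \cite[Chapter 4]{he} says that an orientable $3$--manifold with $\pi_2\neq0$ contains an embedded sphere which is not null-homotopic. Thus $\pi_1(U)=\pi_2(U)=0$, and an equivariant homotopy in $U$ from $\tilde f$ to $\psi_\varepsilon$ can be built cell by cell.
\end{proof}

\section{Tight polyhedral maps}\label{S2}

Choose a triangulation $K$ of $\Sigma$ so fine that $\tilde f$ takes adjacent vertices of the lifted triangulation $\tilde K$ to points less than $\varepsilon$ apart. For an equivariant map $\varphi\colon\tilde K^{(0)}\to X$, define the \emph{energy}
\[
E(\varphi)=\sum_e d\bigl(\varphi(e_-),\varphi(e_+)\bigr)^k,
\]
where $e$ runs over the edges of $K$ and $e_\pm$ are the ends of a lift of $e$. We fix the integer $k\geq2$ so large that $E(\tilde f)<\varepsilon^k$. Any map of energy less than $\varepsilon^k$ again takes adjacent vertices to points less than $\varepsilon$ apart.

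\begin{lemma}\label{min}
The infimum $E_0$ of $E$ is attained.
\end{lemma}

\begin{proof}
Let $\{\varphi_n\}$ be a minimizing sequence with $E(\varphi_n)<\varepsilon^k$. Fix a vertex $v$ of $\tilde K$ and a nontrivial element $h$ of $\rho(\pi_1(\Sigma))$, and set $a_n=\varphi_n(v)$. Following a fixed edge path gives $d(a_n,ha_n)<C$, with $C$ independent of $n$. If the image of $h$ in $\Gamma$ is nontrivial, then it is loxodromic, and $\bar a_n$ stays a bounded distance from its axis. If the image is trivial, then a path of length less than $C$ from $a_n$ to $ha_n$ projects to a loop in $\HH$. In this case $\bar a_n$ is within $C$ of $L$, since otherwise the loop would lie in a ball missing $L$ and $h$ would fix $a_n\in U$. In both cases, the images in $N$ of all the vertices stay in a compact set.

Pass to a subsequence so that these images converge. Move the points $\varphi_n(u)$, $u\in\tilde K^{(0)}$, equivariantly to points lying over the limits, along segments whose lengths tend to zero; for a limit on $\Delta$ this is possible by (A). The sequence is still minimizing, and the images of the vertices in $N$ no longer depend on $n$. Modulo $\Gamma$, only finitely many pairs of points of $\HH$ lie over these images and are less than $\varepsilon$ apart. By Lemma \ref{path}, $E(\varphi_n)$ takes only finitely many values, so it equals $E_0$ for large $n$.
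\end{proof}

The \emph{geodesic simplex} with vertices $x_0,x_1,x_2\in\HH$ is the map which takes barycentric coordinates $(t_i)$ to the normalization of $\sum t_ix_i$ in the hyperboloid model. It is \emph{degenerate} if the $x_i$ are collinear. We call a continuous map from a triangle to $X$ \emph{flat} if it projects to a geodesic simplex. A geodesic simplex has connected fibers and $X\to\HH$ has discrete fibers. So a flat map is a geodesic simplex followed by a section of $X\to\HH$ over its image.

\begin{definition}\label{tight}
A \emph{polyhedral map} consists of a triangulation $T$ of $\Sigma$ and a continuous equivariant map $\psi\colon\tilde\Sigma\to X$ which is flat on each triangle of $\tilde T$. We measure lengths in $\tilde\Sigma$ by means of $\psi$. The polyhedral map is \emph{tight} if there is an equivariant map $c\colon\tilde K^{(1)}\to\tilde T^{(1)}$, taking edges to (possibly constant) edge paths, such that
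\begin{enumerate}[\rm (a)]
\item the image of $c$ contains every vertex of $\tilde T$, and
\item $\sum_e(\length c(e))^k\leq E_0$, the sum being over one lift of each edge of $K$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{fill}
A tight polyhedral map exists.
\end{lemma}

\begin{proof}
Extend a map of energy $E_0$ equivariantly over the edges of $\tilde K$ by the paths of Lemma \ref{path}. On each edge with image $[a,p]\cup[p,b]$, insert a new vertex mapped to $p$. We now extend over one triangle $\tau$ in each orbit.

Suppose that $\partial\tau$ has no new vertex. Then its image is a loop of three segments in $U$, whose projection has linking number zero with each line of $L$. A line which met the spanned geodesic triangle, but not its boundary, would pierce it once transversely. So this triangle misses $L$ and lifts to $U$.

Suppose that $\partial\tau$ has a new vertex, with image $p$. The image of $\partial\tau$ has length less than $3\varepsilon$, so it lies in the tube of $p$. Cut $\tau$ into triangles by the diagonals from this vertex. By (A), we can map each piece flatly onto the cone from $p$ over the opposite side.

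All vertices of the resulting triangulation lie on $K^{(1)}$, so we may take $c$ to be the inclusion.
\end{proof}

To obtain a genuine metric on $\Sigma$, we remove the degenerate triangles. This is the only place where the condition on meridians is used.

\begin{lemma}\label{clean}
There is a tight polyhedral map without degenerate triangles.
\end{lemma}

\begin{proof}
Let $V\subset N$ be the image of the vertex set of some tight map. Among the tight maps $(T,\psi)$ whose vertices go to $V$, choose one minimizing, in lexicographic order, the number of triangles, the number of degenerate triangles, and the total edge length. This is possible because only finitely many distances between lifts of points of $V$ to $\HH$ lie below any given bound.

Suppose that an edge $e$ of $T$ has length zero, and choose $e$ to be a loop if possible. If $e$ is a loop, then $\rho([e])$ fixes a point of $X$. By (B) and $2$--incompressibility, the simple loop $e$ bounds a disk $D$ in $\Sigma$. If $e$ is not a loop, set $D=e$. Redefine $\psi$ to be constant on each lift of $D$, as it already is on the frontier, and collapse $D$ to a point. No triangle outside $D$ has $e$ as two of its sides: when $e$ is not a loop, the third side would be a loop of length zero. So the one or two such triangles adjacent to $e$ become bigons, each with its two sides mapped identically. Collapse these in turn to edges. The sides of each bigon are distinct edges, for otherwise the bigon would be the whole surface. Thus the total collapse is homotopic to a homeomorphism, by which we identify the quotient with $\Sigma$. Composing $c$ with the collapse preserves (a) and (b). We get a tight map with fewer triangles, a contradiction.

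Now suppose that degenerate triangles exist, and let $e=xz$ be longest among all their sides, belonging to the degenerate triangle $\tau=xyz$. Then $\psi(y)$ is interior to $\psi(e)$. The other sides of $\tau$ are shorter than $e$, so the triangle $\tau'=xzw$ across $e$ differs from $\tau$. Replace $e$ by the other diagonal $yw$ of $\tau\cup\tau'$. Map the new triangles $xyw$ and $yzw$ flatly into $\psi(\tau')$, using the section which defines $\psi|\tau'$. Rerouting $c$ along $xy\cup yz$ wherever it used $e$ changes no lengths, so the new map is tight. If $\tau'$ is nondegenerate, then so are both new triangles. If $\tau'$ is degenerate, then $\psi(w)$ is also interior to $\psi(e)$ by the choice of $e$, and $yw$ is shorter than $e$. Either case contradicts minimality.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{S3}

Let $(T,\psi)$ be as in Lemma \ref{clean}, and let $c$ be as in Definition \ref{tight}. The triangles give $\Sigma$ a hyperbolic metric with cone points at the vertices, for which $\psi$ preserves the lengths of paths. We also write $c$ for the induced map $K^{(1)}\to\Sigma$.

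\begin{lemma}\label{angle}
The cone angle at each vertex $v$ of $T$ is at least $2\pi$.
\end{lemma}

\begin{proof}
Suppose that it is $\alpha<2\pi$. The directions at $v$ form a circle of length $\alpha$, and the distance $\angle$ on this circle is at most $\alpha/2<\pi$. Let $\xi_1,\dots,\xi_n$ be the directions of the edges at $v$, and let $x_j$ be the point at a small fixed distance $\delta$ in the direction $\xi_j$. Set
\[
w_j=\sum_e k\,(\length c(e))^{k-1}\,m_j(e)\ \geq\ 0,
\]
where $m_j(e)$ is the number of times $c(e)$ traverses $[v,x_j]$. By (a), the image of $\tilde K^{(1)}$ is a connected graph containing all vertices of $\tilde T$. Hence some $w_j$ is positive.

Take any direction $\xi$, and let $v_t$ be the point at small distance $t$ from $v$ in that direction. Deform $c$ to $c_t$ by moving $v$ to $v_t$ and replacing each traversal of $[v,x_j]$ by the shortest arc from $v_t$ to $x_j$. This arc lies in a hyperbolic sector of angle $\angle(\xi,\xi_j)<\pi$, so its length is $\delta-t\cos\angle(\xi,\xi_j)+O(t^2)$. The deformation lifts equivariantly to $\tilde\Sigma$, and $\psi\circ c_t$ restricted to the vertices is a competitor for $E$. By (b),
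\[
E_0\ \leq\ \sum_e(\length c_t(e))^k\ \leq\ E_0-t\sum_jw_j\cos\angle(\xi,\xi_j)+O(t^2).
\]
Thus $\sum_jw_j\cos\angle(\xi,\xi_j)\leq0$ for every $\xi$. But the integral of this sum over all $\xi$ is
\[
\sum_jw_j\int_{-\alpha/2}^{\alpha/2}\cos s\,ds=2\sin(\alpha/2)\sum_jw_j>0,
\]
a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $g\colon\Sigma\to N$ be the map covered by $\psi$. It satisfies (iii) by Lemmas \ref{clean} and \ref{angle}. Lemma \ref{push} gives a homotopy from $f$ to $g$ satisfying (i) and (ii).
\end{proof}

\end{document}
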